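\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathtools, a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{theor3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\width}{width}
\newcommand{\tHam}{\widetilde{\Ham}}

\title{Asymptotic Hofer norms of toric loops in all dimensions}
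\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D20; Secondary 53D12, 53D40, 52B20}
\keywords{Hofer norm, Hamiltonian loop, length spectrum, toric manifold, blow-up}

\begin{document}
\begin{abstract}
The Hofer norm of a homotopy class of Hamiltonian loops is the infimum of the lengths of its representatives, and its growth rate under iteration is called the asymptotic Hofer norm. Polterovich raised the problem of finding the exact value of this rate in cases where it is positive. We solve this problem for all the loops in the acting torus of any closed toric manifold of dimension at least four, after small blow-ups at its fixed points. In fact, we determine the Hofer norm itself up to an additive constant which is independent of the loop. We obtain the same kind of formula, with an explicit constant and without a smallness assumption, for circle quotients of products of two-spheres. It follows that every rational polyhedral norm occurs as an asymptotic Hofer norm, and that the monotone del Pezzo surface of degree six has bounded length spectrum.
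\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The Hofer length \cite{Hof} of a loop in the Hamiltonian group $\Ham(M)$ of a closed symplectic manifold $M$ is the number $\int_0^1 (\max F_t - \min F_t)\, dt$, where $F$ is a Hamiltonian generating the loop. Its infimum over a class $\gamma \in \pi_1(\Ham(M))$ is the \emph{Hofer norm} $\|\gamma\|$, and these norms form the \emph{length spectrum} of $M$. Polterovich \cite{Pol1, Pol2} studied the \emph{asymptotic Hofer norm}
\[
\|\gamma\|_\infty \coloneqq \lim_{k \to \infty} \frac{\|\gamma^k\|}{k},
\]
and showed that it obstructs the existence of strictly ergodic loops in $\gamma$. The following are known about these quantities:
\begin{enumerate}
\item[(i)] semifree Hamiltonian circle actions minimize the length in their homotopy classes \cite{MS} (see also \cite{MT1}),
\item[(ii)] a minimizing loop ceases to be minimizing after sufficiently many iterations \cite{Pol2},
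\item[(iii)] pseudoholomorphic curves give positive lower bounds for $\|\gamma\|_\infty$ in many cases \cite{Pol1, McD1, EP, FOOO3}.
\end{enumerate}
Because of (ii), one cannot compute $\|\gamma\|_\infty$ by exhibiting a single shortest loop. Polterovich \cite[Section 1.6]{Pol2} pointed out that he knew no example in which $\|\gamma\|_\infty$ is positive and its exact value can be given, and we are not aware of a published one. The purpose of this paper is to compute $\|\gamma\|_\infty$, and $\|\gamma\|$ up to a bounded error, on lattices of rank $n$ for large classes of toric manifolds of each dimension $2n \geq 4$.

\begin{ntn}
Let $M$ be a closed symplectic toric manifold of dimension $2n$ with moment map $\mu \colon M \to P \subseteq \R^n$. Each $\xi \in \Z^n$ defines a circle action of period $1$, whose class in $\pi_1(\Ham(M))$ is denoted by $\gamma_\xi$ and called a \emph{toric loop}. For a nonempty compact set $Q \subseteq \R^n$, we set
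\[
\width_Q(\xi) \coloneqq \max_{q \in Q} \langle q, \xi \rangle - \min_{q \in Q} \langle q, \xi \rangle.
\]
The circle action itself has length $\width_P(\xi)$.
\end{ntn}

Our first result applies to every $M$ with $n \geq 2$. For a vertex $v$ of $P$, let $e_{v,1}, \ldots, e_{v,n}$ be the primitive integer vectors along the edges emanating from $v$. Given a tuple $\eps = (\eps_v)_v$ of small positive numbers, let $M_\eps$ be the toric manifold obtained by blowing up the fixed point over each $v$ with size $\eps_v$. We set
\begin{equation}\label{eq:qv}
q_v \coloneqq v + \frac{\eps_v}{n-1} (e_{v,1} + \cdots + e_{v,n}), \qquad Q_\eps \coloneqq \{q_v \mid v \text{ is a vertex of } P\}.
\end{equation}

\begin{theor1}[{see Theorem \ref{t:blowup}}]
For every closed symplectic toric manifold $M$ of dimension $2n \geq 4$, there exist $\eps_0 > 0$ and $C > 0$ with the following property. If $0 < \eps_v < \eps_0$ for all $v$, then the toric loops of $M_\eps$ satisfy
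\[
\|\gamma_\xi\|_\infty = \width_{Q_\eps}(\xi) \quad \text{and} \quad 0 \leq \|\gamma_\xi\| - \width_{Q_\eps}(\xi) \leq C \quad \text{for all } \xi \in \Z^n.
\]
\end{theor1}

For a family with more symmetry, no smallness assumption is needed. Let $N = n+1 \geq 3$, and take a non-integer $s$ with $1 < s < N-1$. Denote by $M_{N,s}$ the toric manifold with moment polytope
\[
P_{N,s} \coloneqq \{x \in [0,1]^N \mid x_1 + \cdots + x_N = s\}.
\]
Its toric loops are indexed by $\Z^N / \Z(1, \ldots, 1)$. If $s < 2$, then $M_{N,s}$ is a blow-up of $\CP^n$ at $n+1$ points with equal sizes. Let $Q_{N,s}$ be the finite set of $x \in P_{N,s}$ for which there is a nonempty proper subset $A \subseteq \{1, \ldots, N\}$ such that $x_i + x_j = 1$ whenever $i \in A$ and $j \notin A$.

\begin{theor2}[{see Theorem \ref{t:quotient}}]
All toric loops of $M_{N,s}$ satisfy
\[
\|\gamma_\xi\|_\infty = \width_{Q_{N,s}}(\xi) \quad \text{and} \quad 0 \leq \|\gamma_\xi\| - \width_{Q_{N,s}}(\xi) \leq \binom{N}{2}.
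\]
\end{theor2}

By specializing $N$ and $s$, we obtain two consequences.

\begin{theor3}[{Corollaries \ref{c:polyhedral} and \ref{c:delPezzo}}]\leavevmode
\begin{enumerate}
\item[{\rm (1)}] Let $p$ be a norm on $\R^r$ whose unit ball is a rational polytope. Then there are a closed symplectic toric manifold $M$ and an injective homomorphism $\iota \colon \Z^r \to \pi_1(\Ham(M))$ such that $\|\iota(a)\| - p(a)$ is bounded on $\Z^r$.
\item[{\rm (2)}] The monotone three-point blow-up of $\CP^2$ has bounded length spectrum, although the fundamental group of its Hamiltonian group is $\Z^2$.
\end{enumerate}
\end{theor3}

The paper \cite{Pol2} measures a Hamiltonian by its uniform norm instead of its oscillation. We prove the corresponding formulas for that convention as well. On the other hand, we do not treat all toric manifolds. In particular, the monotone one-point blow-up of $\CP^2$, which is the instance named in \cite{Pol2}, belongs to neither of our families; see Remark \ref{r:limits}.

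The lower bounds in Theorems 1 and 2 are direct applications of the work of Fukaya--Oh--Ohta--Ono \cite{FOOO1, FOOO2, FOOO3}. Our contribution is the construction of loops which attain them up to a constant. We split a Hamiltonian into commuting summands and move each summand by a separate conjugation, whose cost does not grow with $\xi$. This principle goes back to Sikorav \cite{Sik}; it underlies the shortening procedure of \cite{Pol2} and the symmetrization of autonomous flows on $S^2$ by Buhovsky--Feuerstein--Polterovich--Shelukhin \cite{BFPS}. Several of our conjugating maps are instances of McDuff's probes \cite{McD2} and of the symmetric probes of Abreu--Borman--McDuff \cite{ABM} and Brendel \cite{Bre}. For Theorem 1, we first make the Hamiltonian constant on an open set, and then move into this set, one after another, the parts of the Hamiltonian which exceed the lower bound. For Theorem 2, we average over partially defined reflections of the polytope.

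\section{Hofer norms and toric loops}\label{s:prelim}

This section reduces our theorems to a construction problem. Section \ref{ss:Hofer} contains two elementary ways of modifying autonomous flows, and Section \ref{ss:toric} contains the lower bound.

\subsection{Basic definitions on Hofer norms}\label{ss:Hofer}

Let $(M, \omega)$ be a closed connected symplectic manifold, and $\tHam(M)$ the universal cover of $\Ham(M)$. A Hamiltonian $F \colon [0,1] \times M \to \R$ is \emph{normalized} if every $F_t$ has mean zero. We allow $F$ to be piecewise smooth in $t$, since a reparametrization makes it smooth without changing the integrals below.

\begin{defi}[{see \cite{Pol3}}]
For $\phi \in \tHam(M)$, we set
\[
\|\phi\| \coloneqq \inf_F \int_0^1 (\max F_t - \min F_t)\, dt, \qquad \|\phi\|' \coloneqq \inf_F \int_0^1 \max |F_t|\, dt,
\]
where $F$ runs over the normalized Hamiltonians generating a path in the class $\phi$.
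\end{defi}

Both functions satisfy the triangle inequality and are invariant under inversion and conjugation, and we have $\|\phi\|' \leq \|\phi\|$. Thus $d(\phi, \phi') \coloneqq \|\phi^{-1} \phi'\|$ is a bi-invariant pseudometric. In particular,
\begin{equation}\label{eq:biinvariant}
d(\phi_1 \cdots \phi_m, \phi'_1 \cdots \phi'_m) \leq \sum_{k=1}^m d(\phi_k, \phi'_k), \qquad d(\phi, \psi \phi \psi^{-1}) \leq 2 \|\psi\|.
\end{equation}
An element $\psi \in \tHam(M)$ and the underlying diffeomorphism are denoted by the same letter. For $F \in C^\infty(M)$, let $\phi_F \in \tHam(M)$ be the class of the flow of $F$ over $[0,1]$.

\begin{lem}\label{l:move}
Let $F, G \in C^\infty(M)$ and $\psi \in \tHam(M)$. If $F$ Poisson commutes with both $G$ and $G \circ \psi^{-1}$, then
\[
d(\phi_{F+G}, \phi_{F + G \circ \psi^{-1}}) \leq 2 \|\psi\|.
\]
\end{lem}

\begin{proof}
The two elements are $\phi_F \phi_G$ and $\phi_F \psi \phi_G \psi^{-1}$. Hence the claim follows from \eqref{eq:biinvariant}.
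\end{proof}

For a compact interval $I = [a_-, a_+]$ and $\eta \geq 0$, we write $I^\eta \coloneqq [a_- - \eta, a_+ + \eta]$. Let $\mathcal{A}(I) \subseteq \tHam(M)$ be the set of classes generated by normalized Hamiltonians $[0,1] \times M \to I$.

\begin{lem}\label{l:share}
If $F_1, \ldots, F_m \in C^\infty(M)$ are normalized and take values in $I$, then $\phi_{F_1/m} \cdots \phi_{F_m/m} \in \mathcal{A}(I)$.
\end{lem}

\begin{proof}
Run the flows of $F_m, \ldots, F_1$ in this order, each for time $1/m$.
\end{proof}

\begin{defi}\label{d:close}
An element $\phi \in \tHam(M)$ is \emph{$C$-close to $I$} if for every $\eta > 0$, there exists $\alpha \in \mathcal{A}(I^\eta)$ with $d(\alpha, \phi) \leq C$.
\end{defi}

\subsection{Toric manifolds and lower bounds}\label{ss:toric}

Let $M$ be a closed symplectic toric manifold with moment polytope
\[
P = \{x \in \R^n \mid \ell_j(x) \coloneqq \langle x, \nu_j \rangle + c_j \geq 0 \text{ for all } j\},
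\]
where the $\nu_j$ are the primitive inward normals of the facets. We identify a smooth function on $P$ with its pullback by $\mu$. Any two such functions Poisson commute, and their means over $M$ are their means over $P$. Hence, if $b$ is the barycenter of $P$, then
\[
H_\xi(x) \coloneqq \langle x - b, \xi \rangle
\]
is normalized, and $\gamma_\xi = \phi_{H_\xi}$. For a nonempty finite set $Q \subseteq P$, we set
\[
I_Q(\xi) \coloneqq \Bigl[\min_{q \in Q} H_\xi(q),\ \max_{q \in Q} H_\xi(q)\Bigr].
\]

For a vertex $v$, let $y = (y_1, \ldots, y_n)$ be the tuple of the functions $\ell_j$ vanishing at $v$, and $P^v$ the complement in $P$ of the facets not containing $v$. By Delzant's construction \cite{Del}, the set $\mu^{-1}(P^v)$ is equivariantly symplectomorphic to
\[
\{z \in \C^n \mid (\pi |z_1|^2, \ldots, \pi |z_n|^2) \in y(P^v)\},
\]
with $y_i = \pi |z_i|^2$. We call this the \emph{chart at $v$}.

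\begin{defi}
For an interior point $u$ of $P$, let $J(u)$ be the set of indices $j$ for which $\ell_j(u)$ is minimal. We say that $u$ is \emph{critical} if the vectors $\nu_j$, $j \in J(u)$, span $\R^n$ and the Laurent polynomial $\sum_{j \in J(u)} Y^{\nu_j}$ has a critical point in $(\C^\times)^n$.
\end{defi}

\begin{thm}[{\cite[Theorem 1.3]{FOOO2} and \cite[Theorem 1.6]{FOOO3}}]\label{t:FOOO}
If $u$ is critical, then there exist a function $\rho \colon \tHam(M) \to \R$ and a constant $c$ such that the following hold.
\begin{enumerate}
\item[{\rm (1)}] If a normalized Hamiltonian $F$ generates $\phi$, then $\rho(\phi) \leq c + \int_0^1 \max F_t\, dt$.
\item[{\rm (2)}] If $H \in C^\infty(M)$ is normalized, then $\lim_{k \to \infty} \rho(\phi_{kH})/k \geq \min_{\mu^{-1}(u)} H$.
\end{enumerate}
\end{thm}

Indeed, the leading term equation of \cite{FOOO2} has a solution at a critical point $u$, so that $\mu^{-1}(u)$ has nonzero Floer cohomology for some bulk deformation. Up to the sign convention, $\rho$ is the bulk-deformed spectral invariant of the unit, and (2) says that $\mu^{-1}(u)$ is heavy in the sense of Entov--Polterovich \cite{EP}.

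\begin{prop}\label{p:reduction}
Let $Q$ be a nonempty finite set of critical points, and $C \geq 0$. Assume that $\gamma_\xi$ is $C$-close to $I_Q(\xi)$ for every $\xi \in \Z^n$. Then
\begin{equation}\label{eq:main}
0 \leq \|\gamma_\xi\| - \width_Q(\xi) \leq C \quad \text{and} \quad 0 \leq \|\gamma_\xi\|' - \max_{q \in Q} |H_\xi(q)| \leq C
\end{equation}
for all $\xi \in \Z^n$. Consequently, $\|\gamma_\xi\|_\infty = \width_Q(\xi)$ and $\lim_{k \to \infty} \|\gamma_\xi^k\|'/k = \max_{q \in Q} |H_\xi(q)|$.
\end{prop}

\begin{proof}
The upper bounds follow from Definition \ref{d:close} and the triangle inequality by letting $\eta \to 0$. Let $F$ be a normalized Hamiltonian generating a loop in $\gamma_\xi$, and $q \in Q$. The $k$-th iterate of this loop represents $\phi_{k H_\xi}$. Applying Theorem \ref{t:FOOO} to these iterates, we obtain $\int_0^1 \max F_t\, dt \geq H_\xi(q)$. The reversed loop represents $\gamma_{-\xi}$ and is generated by $-F_{1-t}$; hence we also have $\int_0^1 \min F_t\, dt \leq H_\xi(q)$. These two inequalities give the lower bounds. For the last assertion, apply \eqref{eq:main} to $k\xi$ and divide by $k$.
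\end{proof}

\section{Moving a neighborhood of the toric boundary}\label{s:moving}

Throughout this section and the next one, we fix $M$ with $n \geq 2$. We construct here the conjugating maps for Theorem 1. Section \ref{ss:boundary} deals with the part of $\mu^{-1}(\partial P)$ away from the fixed points, and Section \ref{ss:exceptional} with the exceptional divisors.

Let $M^\circ$ be the complement of the fixed points in $M$. By an \emph{isotopy of $M^\circ$}, we mean the flow of a Hamiltonian with compact support in $[0,1] \times M^\circ$. Distances in $\R^n$ and $\C^n$ are Euclidean. Fix $a > 0$ such that the chart at each vertex contains the closed ball $\{|z| \leq 2a\}$.

\subsection{Fibers over the boundary}\label{ss:boundary}

We start by choosing the place where the Hamiltonian will be made constant. Note that the function
\begin{equation}\label{eq:swap}
S(z_1, z_2) \coloneqq \frac{\pi}{4} |z_1 - z_2|^2
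\end{equation}
Poisson commutes with $|z_1|^2 + |z_2|^2$. Its time-one map changes the sign of $z_1 - z_2$ and preserves $z_1 + z_2$; that is, it exchanges $z_1$ and $z_2$.

\begin{lem}\label{l:plateau}
There exist a closed ball $B \subseteq P$ of radius $r > 0$, an affine automorphism $\tau$ of $\R^n$, and an isotopy $\psi_0$ of $M^\circ$ such that
\begin{enumerate}
\item[{\rm (i)}] $B$ and $\tau(B)$ are disjoint subsets of $P$ at distance at least $3r$ from $\partial P$,
\item[{\rm (ii)}] $\psi_0$ maps $\mu^{-1}(x)$ onto $\mu^{-1}(\tau(x))$ for every $x \in B$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chart at some vertex, let $\psi_0$ be generated by $\chi(|z|) S(z_1, z_2)$, where $\chi$ has compact support in $(0, 2a)$ and equals $1$ near $a$. On an invariant neighborhood of the sphere $\{|z| = a\}$, the map $\psi_0$ exchanges $z_1$ and $z_2$. Let $\tau$ exchange $y_1$ and $y_2$. It suffices to take for $B$ a small ball around an interior point of $P$ with $\sum_i y_i = \pi a^2$ and $y_1 \neq y_2$.
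\end{proof}

Let $u_0$ be the center of $B$, and $B_0$ the open ball of radius $r/2$ around $u_0$. We set $W \coloneqq \mu^{-1}(B_0)$.

\begin{defi}
A subset of $M^\circ$ is \emph{absorbable} if some isotopy of $M^\circ$ moves it into $W$.
\end{defi}

An absorbable set has an absorbable neighborhood because $W$ is open. Since $M^\circ$ is connected, each of its points is absorbable. Let $p_{v,i}$ be the point of the chart at $v$ whose $i$-th coordinate is $a$ and whose other coordinates vanish. We fix $0 < R < a$ such that all the balls $\{|z - p_{v,i}| < R\}$ are absorbable, and we fix an absorbing isotopy for each of them.

The next lemma reflects the flexibility of subcritical isotropic submanifolds \cite{Gro}. In our situation, the isotopy can be written down.

\begin{lem}\label{l:boundary}
If $x \in \partial P$ is not a vertex, then $\mu^{-1}(x)$ is absorbable.
\end{lem}

\begin{proof}
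Let $v$ be a vertex of the smallest face containing $x$, so that $x \in P^v$. After renumbering, we have $y(x) = (a_1, \ldots, a_k, 0, \ldots, 0)$ with $a_j > 0$ and $1 \leq k \leq n-1$. Choose $\delta > 0$ with $n \delta < \pi R^2$, and write $a_j = m_j \delta + \delta_j$ with $m_j \in \Z_{\geq 0}$ and $0 < \delta_j \leq \delta$. For $0 \leq t \leq 1$, define an embedding $\iota_t \colon (\R/\Z)^k \to \C^n$ by
\[
z_j = \sqrt{\frac{a_j - t^2 m_j \delta}{\pi}}\; e^{2\pi \sqrt{-1}\, \theta_j} \quad (1 \leq j \leq k), \qquad
z_n = t \sqrt{\frac{\delta}{\pi}}\; e^{2\pi \sqrt{-1} \sum_j m_j \theta_j},
\]
and $z_j = 0$ for $k < j < n$. Then $\iota_0$ parametrizes $\mu^{-1}(x)$, and the image of $\iota_1$ lies in $\{|z| < R\}$. The image of $\iota_t$ lies over the point
\[
(1 - t^2)\, y(x) + t^2 (\delta_1, \ldots, \delta_k, 0, \ldots, 0, \delta),
\]
which is nonzero and belongs to the convex set $y(P^v)$. Hence $\iota_t$ maps into $M^\circ$. The standard Liouville form of $\C^n$ pulls back under $\iota_t$ to
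\[
\sum_{j=1}^k (a_j - t^2 m_j \delta)\, d\theta_j + t^2 \delta \sum_{j=1}^k m_j\, d\theta_j = \sum_{j=1}^k a_j\, d\theta_j,
\]
which is independent of $t$. Next, we translate $\iota_1$ by $t p_{v,1}$ for $0 \leq t \leq 1$. This changes the pullback of the Liouville form by exact forms. The translates stay in $\{|z| < 2a\}$, they avoid the origin since $z_n \neq 0$, and the last one lies in $\{|z - p_{v,1}| < R\}$.

In both stages, Cartan's formula shows that the $1$-form $\omega(\partial_t \iota_t, d\iota_t(\cdot))$ on the torus is exact. Extend a primitive to a function on $M^\circ$ whose differential along the embedded torus is $\omega(\partial_t \iota_t, \cdot)$, and cut it off outside a small neighborhood. This extends the family of embeddings to an isotopy of $M^\circ$, which moves $\mu^{-1}(x)$ into an absorbable ball.
\end{proof}

\subsection{Neighborhoods of the exceptional divisors}\label{ss:exceptional}

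For small $\eps$, the moment polytope $P_\eps$ of $M_\eps$ is obtained from $P$ by imposing $y_1 + \cdots + y_n \geq \eps_v$ at each vertex $v$. The complement of the exceptional divisors in $M_\eps$ is identified, compatibly with $\mu$, with the complement of the closed balls $\{\pi |z|^2 \leq \eps_v\}$ in $M$. Hence any given isotopy of $M^\circ$ defines a Hamiltonian isotopy of $M_\eps$ of the same length, once $\eps$ is small enough.

Set $R_0 \coloneqq R/3$ and $U_v \coloneqq \{x \in P \mid \sum_j y_j < \pi R_0^2\}$. For $1 \leq i \leq n$, define open subsets of $P_\eps$ by
\[
O_{v,i}^{\pm} \coloneqq \Bigl\{ x \in U_v \cap P_\eps \Bigm| \pm \Bigl( \sum_{j \neq i} y_j - \eps_v \Bigr) > 0 \Bigr\}.
\]
The equations $\sum_{j \neq i} y_j = \eps_v$, $1 \leq i \leq n$, have the unique solution $y_1 = \cdots = y_n = \eps_v/(n-1)$, which is the point $q_v$ in \eqref{eq:qv}. Therefore
\begin{equation}\label{eq:cover}
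\bigcup_{i=1}^n (O_{v,i}^+ \cup O_{v,i}^-) = (U_v \cap P_\eps) \setminus \{q_v\}.
\end{equation}

\begin{lem}\label{l:exceptional}
There is a constant $C_1$ such that the following holds for all sufficiently small $\eps$. If $Z$ is a compact subset of one of the sets $O_{v,i}^{\pm}$, then there exists $\psi \in \tHam(M_\eps)$ with $\psi(\mu^{-1}(Z)) \subseteq W$ and $\|\psi\| \leq C_1$.
\end{lem}

\begin{proof}
We may assume that $i = 1$, that $\eps_v < \pi R_0^2$, and that the ball $\{|z| \leq 2a\}$ at $v$ misses the balls removed at the other vertices. Write $\sigma \coloneqq y_2 + \cdots + y_n$. Fix a smooth function $f$ on $\C$, supported in $\{|w| < a + 2R_0\}$, whose time-one map is the translation by $a$ on the disc $\{|w| \leq R_0\}$.

We choose Darboux coordinates $(w_1, \ldots, w_n)$ as follows. If $Z \subseteq O_{v,1}^+$, then we use $w = z$ on the region $\{\sigma > \eps_v\}$, which is not affected by the blow-up at $v$. If $Z \subseteq O_{v,1}^-$, then we use, on the region $\{\sigma < \eps_v\}$, the chart of $M_\eps$ at the vertex $y = (\eps_v, 0, \ldots, 0)$. In this case, we have $\pi |w_1|^2 = y_1 + \sigma - \eps_v$, and off the exceptional divisor,
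\[
z_1 = \sqrt{|w_1|^2 + \frac{\eps_v - \sigma}{\pi}}\; \frac{w_1}{|w_1|}, \qquad z_j = w_j \frac{w_1}{|w_1|} \quad (j \geq 2).
\]
In both cases, $\sigma = \pi \sum_{j \geq 2} |w_j|^2$, and $|z_1 - w_1| < R_0$ wherever $z_1$ is defined.

Take a function $\chi \colon \R \to [0,1]$ which equals $1$ near $\sigma(Z)$ and has compact support in $(\eps_v, \pi R_0^2)$ in the first case and in $(-1, \eps_v)$ in the second case. On the support of $\chi(\sigma) f(w_1)$, we have $\sum_j y_j \leq \pi (a + 3R_0)^2 \leq \pi (2a)^2$. Hence $\chi(\sigma) f(w_1)$ extends by zero to a smooth function on $M_\eps$. Its oscillation is at most $2 \max |f|$, whatever $Z$ is.

The flow of this function preserves $\sigma$, and $|w_1| < R_0$ on $\mu^{-1}(Z)$. Thus the time-one map acts on $\mu^{-1}(Z)$ by adding $a$ to $w_1$. On the image, we have $|w_1 - a| < R_0$, so that $w_1 \neq 0$ and
\[
|z - p_{v,1}| \leq |z_1 - w_1| + |w_1 - a| + \sqrt{\sigma/\pi} < 3R_0 = R.
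\]
It remains to compose with the fixed isotopy absorbing $\{|z - p_{v,1}| < R\}$.
\end{proof}

\section{Case of small blow-ups}\label{s:blowup}

We now combine the maps of Section \ref{s:moving} to prove Theorem 1. The point is that the number of pieces to be moved is independent of $\eps$, while their heights tend to zero with $\eps$.

\begin{thm}\label{t:blowup}
There exist $\eps_0 > 0$ and $C > 0$, depending only on $M$, such that the following hold if $0 < \eps_v < \eps_0$ for all $v$.
\begin{enumerate}
\item[{\rm (1)}] Every point of $Q_\eps$ is a critical point of $P_\eps$.
\item[{\rm (2)}] For every $\xi \in \Z^n$, the toric loop $\gamma_\xi$ of $M_\eps$ is $C$-close to $I_{Q_\eps}(\xi)$.
\end{enumerate}
In particular, the conclusions of Proposition \ref{p:reduction} hold for $M_\eps$ and $Q_\eps$.
\end{thm}

\begin{proof}
At $q_v$, the $n+1$ functions $y_1, \ldots, y_n$ and $\sum_j y_j - \eps_v$ all take the value $\eps_v/(n-1)$. The functions defining the other facets of $P_\eps$ are larger there when $\eps$ is small. The corresponding Laurent polynomial is $Y_1 + \cdots + Y_n + Y_1 \cdots Y_n$, and it has the critical point $(t, \ldots, t)$ with $t^{n-1} = -1$. This proves (1). We prove (2) in four steps.

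\medskip
\noindent
{\bf Step 1: the constants.}
By Lemma \ref{l:boundary} and compactness, the set $\partial P \setminus \bigcup_v U_v$ is covered by finitely many open subsets $O_1, \ldots, O_l$ of $P$ whose closures contain no vertex and whose preimages are absorbable. Fix an absorbing isotopy for each of them. Let
\[
m \coloneqq l + 2n \cdot \#\{\text{vertices of } P\}.
\]
Fix a smooth function $\beta_1 \geq 0$ supported in $\tau(B)$ with $\int_P \beta_1\, dx = 1$, and set $\Lambda \coloneqq \vol(P) \max \beta_1 \geq 1$. Choose $\kappa > 0$ such that
\begin{equation}\label{eq:kappa}
m \Lambda \kappa \leq r
\end{equation}
and such that the sets $O_j$ and $U_v$ cover $\{x \in P \mid \dist(x, \partial P) \leq \kappa\}$. Finally, choose $\eps_0$ so small that (1) and Lemma \ref{l:exceptional} hold, that $|q_v - v| \leq \kappa$ for all $v$, and that the removed balls miss the supports of all the isotopies of $M^\circ$ fixed so far as well as the preimages of $B$, $\tau(B)$, and the $O_j$.

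\medskip
\noindent
{\bf Step 2: cutting off the excess.}
Fix $\xi \neq 0$ and $\eta > 0$. Let $H = H_\xi$ be the normalized Hamiltonian on $M_\eps$, regarded as an affine function on $\R^n$, and $I \coloneqq I_{Q_\eps}(\xi)$. Since $|q_v - v| \leq \kappa$, we have $H(P) \subseteq I^{\kappa |\xi|}$. Applying this to the points $x \pm (t + \kappa)\xi/|\xi|$, we see that for $x \in P$ and $t \geq 0$,
\begin{equation}\label{eq:room}
\dist(x, \partial P) \geq t + \kappa \quad \text{implies} \quad [H(x) - t|\xi|, H(x) + t|\xi|] \subseteq I.
\end{equation}

Take a smooth function $g \colon \R \to I^\eta$ with $0 \leq g' \leq 1$ which is the identity on $I^{\eta/2}$, and define a function on $P_\eps$ by $E \coloneqq H - g \circ H$. Then $|E| \leq \kappa |\xi|$, and $H$ takes no value in $I$ on $\supp E$. Hence $\supp E$ contains no $q_v$, and it lies within distance $\kappa$ of $\partial P$ by \eqref{eq:room}. By \eqref{eq:cover}, it is covered by the $m$ open sets $O_j$ and $O_{v,i}^{\pm}$. Using a partition of unity, we write
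\[
E = E_1 + \cdots + E_m, \qquad E_k = \chi_k E, \quad 0 \leq \chi_k \leq 1,
\]
where $E_k$ has compact support in the $k$-th of these sets. By Step 1 and Lemma \ref{l:exceptional}, there exist $\psi_1, \ldots, \psi_m \in \tHam(M_\eps)$ such that
\[
\supp(E_k \circ \psi_k^{-1}) \subseteq W \quad \text{and} \quad \|\psi_k\| \leq C_2,
\]
where $C_2$ does not depend on $\eps$, $\xi$, or $\eta$. Enlarging $C_2$, we may assume that $\|\psi_0\| \leq C_2$ as well.

\medskip
\noindent
{\bf Step 3: making the Hamiltonian constant on $W$.}
Let $\beta_0 \colon \R^n \to [0,1]$ be a smooth function supported in $B$ and equal to $1$ on $B_0$. Set
\[
G \coloneqq \beta_0 \cdot (H - H(u_0)), \qquad K \coloneqq g \circ H - G + G \circ \tau^{-1}.
\]
Then $|G| \leq r|\xi|$, and $G \circ \psi_0^{-1} = G \circ \tau^{-1}$ as functions on $M_\eps$ by Lemma \ref{l:plateau}. Hence $K + E = (H - G) + G \circ \psi_0^{-1}$ is normalized, and Lemma \ref{l:move} gives
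\begin{equation}\label{eq:first}
d(\gamma_\xi, \phi_{K+E}) \leq 2 C_2.
\end{equation}
For $1 \leq k \leq m$, set
\[
\lambda_k \coloneqq \int_{P_\eps} (m E_k - E)\, dx, \qquad K_k \coloneqq K - \lambda_k \beta_1.
\]
Each $K_k + m E_k$ is normalized. Since $\sum_k \lambda_k = 0$, we have
\begin{equation}\label{eq:average}
K + E = \frac{1}{m} \sum_{k=1}^m (K_k + m E_k).
\end{equation}
In addition, $|m E_k - E| \leq m \kappa |\xi|$, and so $|\lambda_k \beta_1| \leq r|\xi|$ by \eqref{eq:kappa}.

On $B \cup \tau(B)$, we can apply \eqref{eq:room} with $t = 2r$ because $\kappa \leq r$. There we have $g \circ H = H$ and $|K_k - H| \leq 2r|\xi|$, which implies that $K_k \in I$. Outside $B \cup \tau(B)$, we have $K_k = g \circ H$. Thus $K_k$ takes values in $I^\eta$ everywhere. Moreover, $K_k$ equals the constant $H(u_0)$ on $W$.

\medskip
\noindent
{\bf Step 4: moving the excess into $W$.}
Define normalized functions on $M_\eps$ by
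\[
F_k \coloneqq K_k + m E_k \circ \psi_k^{-1}.
\]
Outside $W$, we have $F_k = K_k$. On $W$, we have $|F_k - H(u_0)| \leq m \kappa |\xi| \leq r|\xi|$, and hence $F_k \in I$ by \eqref{eq:room}. It follows from Lemma \ref{l:share} that
\[
\alpha \coloneqq \phi_{F_1/m} \cdots \phi_{F_m/m} \in \mathcal{A}(I^\eta).
\]
The function $K_k$ Poisson commutes with $E_k$ since both are functions of $\mu$. It also commutes with $E_k \circ \psi_k^{-1}$ since it is constant on the open set $W$ containing the support. Thus Lemma \ref{l:move} gives $d(\phi_{(K_k + m E_k)/m}, \phi_{F_k/m}) \leq 2C_2$. The summands in \eqref{eq:average} commute with each other, so that $\phi_{K+E}$ is the product of the elements $\phi_{(K_k + m E_k)/m}$. By \eqref{eq:biinvariant} and \eqref{eq:first}, we conclude that
\[
d(\gamma_\xi, \alpha) \leq 2(m+1) C_2.
\]
This proves (2) with $C = 2(m+1)C_2$.
\end{proof}

\begin{ex}
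Let $M = (\CP^1)^n$ with $P = [-1,1]^n$, and blow up all $2^n$ fixed points with the same small size $\eps$. Then $Q_\eps$ is the vertex set of a smaller cube, and
\[
\|\gamma_\xi\|_\infty = 2 \Bigl( 1 - \frac{\eps}{n-1} \Bigr) (|\xi_1| + \cdots + |\xi_n|).
\]
Before the blow-up, all toric loops have order at most two, and their asymptotic norms vanish.
\end{ex}

\section{Case of circle quotients of products of spheres}\label{s:quotient}

In this section, we prove Theorems 2 and 3. Give $\CP^1$ the area $1$, and let $x_1, \ldots, x_N \colon (\CP^1)^N \to [0,1]$ generate the rotations of the factors. Since $s \notin \Z$, the diagonal circle acts freely on $\{\sum_i x_i = s\}$, and the quotient is $M_{N,s}$. We abbreviate $P = P_{N,s}$ and $Q = Q_{N,s}$. The barycenter of $P$ is $b = (s/N, \ldots, s/N)$, and the facets are given by $x_i \geq 0$ and $1 - x_i \geq 0$.

\subsection{Critical points}

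A point of $Q$ has coordinates $\frac{1}{2} + t$ on $A$ and $\frac{1}{2} - t$ off $A$, where
\begin{equation}\label{eq:t}
(2|A| - N)\, t = s - \frac{N}{2}.
\end{equation}
Since $s \notin \Z$, we have $|t| < \frac{1}{2}$ and $2|A| \neq N$. Hence $Q$ consists of one point $q_A$ for each nonempty proper subset $A$ with $|2|A| - N| > |2s - N|$, where different subsets may give the same point. Every singleton satisfies this inequality. Thus $Q$ is nonempty and invariant under the symmetric group $\mathfrak{S}_N$, and its convex hull contains $b$. Writing $\bar{\xi}$ for the mean of $\xi_1, \ldots, \xi_N$, we have
\begin{equation}\label{eq:value}
H_\xi(q_A) = \frac{2s - N}{2|A| - N} \sum_{i \in A} (\xi_i - \bar{\xi}).
\end{equation}

\begin{lem}\label{l:critical}
Every point of $Q$ is critical.
\end{lem}

\begin{proof}
The facets $x_i = 0$ and $x_i = 1$ correspond to the functions $Y_i$ and $Y_i^{-1}$ on the torus $\{Y_1 \cdots Y_N = 1\}$. If $t = 0$, then the Laurent polynomial is $\sum_i (Y_i + Y_i^{-1})$, and $(1, \ldots, 1)$ is a critical point. Otherwise, we may assume that $t > 0$ by replacing $A$ with its complement. The Laurent polynomial is then $\sum_{i \in A} Y_i^{-1} + \sum_{j \notin A} Y_j$. Take $\lambda \in \C^\times$ with $\lambda^{N - 2|A|} = (-1)^{|A|}$. Then $Y_i = -1/\lambda$ for $i \in A$ and $Y_j = \lambda$ for $j \notin A$ define a critical point. In both cases, the normals involved span the whole space.
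\end{proof}

\subsection{Averaging over partial reflections}

For $i < j$, let $\tau_{ij}$ be the map exchanging $x_i$ and $x_j$. We call $\{x \in P \mid x_i + x_j = 1\}$ the \emph{$(i,j)$-wall}.

\begin{lem}\label{l:reflection}
If the support of $G \in C^\infty(P)$ misses the $(i,j)$-wall, then there exists $\psi \in \tHam(M_{N,s})$ with $G \circ \psi^{-1} = G \circ \tau_{ij}$ and $\|\psi\| \leq \frac{1}{2}$.
\end{lem}

\begin{proof}
In the product of the $i$-th and $j$-th spheres, each of the sets $\{x_i + x_j < 1\}$ and $\{x_i + x_j > 1\}$ is a ball $\{\pi |z_i|^2 + \pi |z_j|^2 < 1\}$, on which the diagonal circle acts by scalars. Take a smooth function $\chi \colon \R \to [0,1]$ which vanishes near $1$ and equals $1$ near the values of $x_i + x_j$ on $\supp G$. Using \eqref{eq:swap} on each ball, we obtain a smooth function $\chi(x_i + x_j) S(z_i, z_j)$ on $(\CP^1)^N$ with values in $[0, \frac{1}{2}]$. It is invariant under the diagonal circle, and hence descends to $M_{N,s}$. Let $\psi$ be the class of its flow.

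The map $\psi$ preserves $x_i + x_j$ and all the other coordinates $x_k$. It exchanges $x_i$ and $x_j$ on every level of $x_i + x_j$ which meets $\supp G$. On the remaining levels, both $G \circ \psi^{-1}$ and $G \circ \tau_{ij}$ vanish.
\end{proof}

\begin{prop}\label{p:decomposition}
For every $\xi$ and $\eta > 0$, there is a decomposition
\[
H_\xi = K + \sum_{i < j} (G_{ij} - G_{ij} \circ \tau_{ij})
\]
in $C^\infty(P)$ such that $K$ takes values in $I_Q(\xi)^\eta$ and the support of each $G_{ij}$ misses the $(i,j)$-wall.
\end{prop}

\begin{proof}
Let $\mathcal{O} \subseteq P$ be an $\mathfrak{S}_N$-orbit. We make it a graph by joining $x$ and $\tau_{ij}(x)$ whenever $x_i + x_j \neq 1$. In other words, an edge exchanges two entries whose sum is not $1$.

We claim that the barycenter of each connected component of $\mathcal{O}$ belongs to the convex hull of $Q$. For $x \in \mathcal{O}$, let $\Gamma_x$ be the graph on $\{1, \ldots, N\}$ whose edges are the pairs with $x_i + x_j \neq 1$. Label the entries of $x$ by their initial positions. Two entries joined in $\Gamma_x$ can be exchanged wherever they currently stand. If $\Gamma_x$ is connected, then these exchanges generate $\mathfrak{S}_N$. Hence the component of $x$ is the whole of $\mathcal{O}$, and its barycenter is $b$. If $\Gamma_x$ is disconnected, then $x \in Q$ by definition. In this case, only equal entries can be exchanged, and the component is $\{x\}$. This proves the claim.

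Let $\bar{H}$ be the function on $\mathcal{O}$ obtained by averaging $H_\xi$ over each component. It takes values in $I_Q(\xi)$ by the claim. The function $H_\xi|_{\mathcal{O}} - \bar{H}$ has sum zero on each component. Hence it is a linear combination of the functions $\mathbf{1}_x - \mathbf{1}_x \circ \tau_{ij}$ with $x_i + x_j \neq 1$, where $\mathbf{1}_x$ is the indicator function of $x$. In each term, extend $\mathbf{1}_x$ to a smooth function on $P$ whose support misses the $(i,j)$-wall. We obtain functions $G_{ij}^{\mathcal{O}}$ with the required supports such that
\[
K^{\mathcal{O}} \coloneqq H_\xi - \sum_{i<j} (G_{ij}^{\mathcal{O}} - G_{ij}^{\mathcal{O}} \circ \tau_{ij})
\]
equals $\bar{H}$ on $\mathcal{O}$. Thus $K^{\mathcal{O}}$ takes values in $I_Q(\xi)^\eta$ on an $\mathfrak{S}_N$-invariant open neighborhood of $\mathcal{O}$.

Cover $P$ by finitely many of these neighborhoods, and take a subordinate partition of unity $\{\chi_{\mathcal{O}}\}$ consisting of $\mathfrak{S}_N$-invariant functions. Then $K \coloneqq \sum \chi_{\mathcal{O}} K^{\mathcal{O}}$ and $G_{ij} \coloneqq \sum \chi_{\mathcal{O}} G_{ij}^{\mathcal{O}}$ have the desired properties.
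\end{proof}

\begin{thm}\label{t:quotient}
Every toric loop $\gamma_\xi$ of $M_{N,s}$ is $\binom{N}{2}$-close to $I_Q(\xi)$. In particular, the conclusions of Proposition \ref{p:reduction} hold for $M_{N,s}$ and $Q$ with $C = \binom{N}{2}$.
\end{thm}

\begin{proof}
In the decomposition of Proposition \ref{p:decomposition}, replace the summands $G_{ij}$ by $G_{ij} \circ \tau_{ij}$ one at a time. All the functions involved are functions of $\mu$. By Lemmas \ref{l:move} and \ref{l:reflection}, each replacement moves the class of the flow by a distance of at most $1$. Hence $d(\gamma_\xi, \phi_K) \leq \binom{N}{2}$. The function $K$ is normalized since $\tau_{ij}$ preserves the volume, and so $\phi_K \in \mathcal{A}(I_Q(\xi)^\eta)$. The last assertion now follows from Lemma \ref{l:critical}.
\end{proof}

\begin{ex}\label{ex:blowupCPn}
Let $1 < s < 2$. Then $M_{N,s}$ is obtained from $\CP^n$, with lines of area $s$, by $n+1$ blow-ups of size $s-1$. The set $Q$ consists of the points $q_A$ with $|A| = 1$. By \eqref{eq:value}, we have
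\[
\|\gamma_\xi\|_\infty = \frac{|n + 1 - 2s|}{n-1} \Bigl( \max_i \xi_i - \min_i \xi_i \Bigr).
\]
For $s$ close to $1$, this agrees with Theorem \ref{t:blowup}, since the points $q_v$ span a simplex of size $s - (n+1)(s-1)/(n-1) = (n+1-2s)/(n-1)$.
\end{ex}

\subsection{Applications to length spectra}

\begin{cor}\label{c:polyhedral}
For every norm $p$ on $\R^r$ whose unit ball is a rational polytope, there are a closed symplectic toric manifold $M$ and an injective homomorphism $\iota \colon \Z^r \to \pi_1(\Ham(M))$ such that $\|\iota(a)\| - p(a)$ is bounded on $\Z^r$.
\end{cor}

\begin{proof}
Up to a positive factor, we have $p = \max_{1 \leq j \leq m} |\lambda_j|$ for some integral linear forms $\lambda_1, \ldots, \lambda_m$ with $m \geq 2$. Take $N = 2m$ and $s = 3/2$, and let $\iota(a)$ be the toric loop associated with
\[
\xi = (\lambda_1(a), \ldots, \lambda_m(a), -\lambda_1(a), \ldots, -\lambda_m(a)).
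\]
By Example \ref{ex:blowupCPn}, $\width_Q(\xi)$ is a fixed positive multiple of $p(a)$. After rescaling the symplectic form, it equals $p(a)$. Theorem \ref{t:quotient} then gives the boundedness, and the inequality $\|\iota(a)\| \geq p(a)$ gives the injectivity.
\end{proof}

If $N$ is odd and $s = N/2$, then $M_{N,s}$ is monotone and $Q = \{b\}$. Hence all its toric loops have Hofer norm at most $\binom{N}{2}$. For $N = 3$, this controls the whole fundamental group.

\begin{cor}\label{c:delPezzo}
Let $M$ be the monotone three-point blow-up of $\CP^2$. Then the Hofer norm is bounded on $\pi_1(\Ham(M)) \simeq \Z^2$.
\end{cor}

\begin{proof}
Up to scaling, we have $M = M_{3, 3/2}$. Evans \cite{Eva} proved that the group of symplectomorphisms of $M$ acting trivially on homology is weakly homotopy equivalent to a two-torus; hence $\pi_1(\Ham(M)) \simeq \Z^2$. By McDuff--Tolman \cite{MT2}, the map $\xi \mapsto \gamma_\xi$ is injective for every toric four-manifold whose polygon has at least five edges. Thus the toric loops form a subgroup of finite index. The Hofer norm is bounded on this subgroup, and therefore on each of its finitely many cosets.
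\end{proof}

\begin{rem}\label{r:limits}
A normalized Hamiltonian takes the value $0$. Hence the assumption of Proposition \ref{p:reduction} forces the barycenter of the polytope to lie in the convex hull of $Q$. This fails for the monotone one-point blow-up of $\CP^2$, whose only critical point is different from the barycenter. Such cases require an argument beyond those given here.
\end{rem}

\end{document}
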